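\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hT}{\widehat T}
\newcommand{\dd}{\mathrm d}
\newcommand{\BBar}{\mathrm{Bar}}
\DeclareMathOperator{\gr}{gr}
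\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\title{Bar cohomology of links: the structure of the leading-term invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the leading-term bar invariant, in characteristic zero, for every link in a rational homology $3$-sphere. For a link of $n$ components it is cut out of the shuffle algebra by at most $n-1$ relations, and its Hilbert series is read off from a nested sequence of partitions of the components. We characterize the Hopf subalgebras that occur and obtain a formula for the lower central series ranks of every link group. The main tool is a sphere theorem for graded Lie algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The nilpotent quotients of a link group have a well-known presentation by meridians and longitudes, due to Chen and Milnor. The presentation does not directly reveal the size of these quotients, since consequences of the relations may cancel at leading order and leave new relations in higher weight. This problem was solved long ago when linking numbers connect all of the components \cite{Ha85,MT86,An87,La90}. Recently Friedman, Gadish, Koytcheff, Sinha and Walter \cite{FGKSW} encoded the leading-order relations of an arbitrary link in a Hopf algebra $\MM(L)$, extracted from the bar cohomology of the complement, and showed that it can detect linking where Milnor's invariants are indeterminate.

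We show that in characteristic zero this invariant is governed by a finite amount of data, with no hypothesis on the link. As the weight grows, the components gather into larger and larger clusters. Each merger of two clusters contributes one relation, there are no other relations, and the relations are as independent as possible.

\subsection{Structure of the leading-term invariant}

Fix a field $k$ of characteristic zero. Let $L$ be an ordered, oriented link of $n\geq1$ components in a rational homology $3$-sphere $M$, with group $\pi=\pi_1(M\setminus L)$ and meridians $m_1,\dots,m_n$. The main theorem of \cite{FGKSW}, Theorem 1.6 there, says in this setting that the associated graded $\MM(L)$ of $H^0_{\BBar}(M\setminus L;k)$ is a graded Hopf subalgebra of the shuffle algebra $k\langle S_1,\dots,S_n\rangle$, and that it is invariant under link isomorphism. It does not say which subalgebras arise, how large they are, or whether finitely many weights determine one. We answer these three questions.

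Let $T$ be the free associative algebra on letters $X_1,\dots,X_n$ of weight one, with the word $X_{i_1}\cdots X_{i_p}$ dual to $[S_{i_1}|\cdots|S_{i_p}]$. Write $J(L)\subseteq T$ for the annihilator of $\MM(L)$. By \cite[proof of Proposition 1.8]{FGKSW}, which rests on a theorem of Gadish, the assignment $X_i\mapsto m_i-1$ induces an isomorphism
\begin{equation}\label{eq:dual}
T/J(L)\cong\gr k[\pi],
\end{equation}
where the group algebra is filtered by powers of its augmentation ideal.

\begin{definition}
A partition of $\{1,\dots,n\}$ {\bf splits $L$ through weight $w$} if $J(L)$ agrees in weights $\leq w$ with an ideal generated by homogeneous polynomials, each of which involves the letters of only one block.
\end{definition}

\begin{theorem}[Structure of the leading-term invariant]\label{T:main}
For each $w\geq1$ there is a finest partition $\PP_w(L)$ that splits $L$ through weight $w$. Set $e_w=|\PP_{w-1}(L)|-|\PP_w(L)|$ for $w\geq2$. Then:
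\begin{enumerate}
\item The ideal $J(L)$ is minimally generated by homogeneous Lie polynomials, exactly $e_w$ of which have weight $w$. In particular there are at most $n-1$ of them.
\item The algebra $T/J(L)$ has global dimension at most two, and
\[
\sum_{p\geq0}\dim\MM(L)_p\,t^p=\frac{1}{1-nt+\sum_{w\geq2}e_wt^w}.
\]
\end{enumerate}
\end{theorem}

The partition $\PP_1(L)$ is discrete, the blocks of $\PP_2(L)$ are the components of the linking graph, and the sequence stabilizes at a partition $\PP_\infty(L)$. Since $\PP_w(L)$ depends only on $\MM(L)_{\leq w}$, part (1) has an immediate consequence.

\begin{corollary}[Finite determination]\label{C:finite}
Suppose $\PP_w(L)$ has a single block. If $L'$ is a link with $\MM(L')_{\leq w}=\MM(L)_{\leq w}$, then $\MM(L')=\MM(L)$.\qed
\end{corollary}

\subsection{Which Hopf subalgebras occur}

The relations in \cref{T:main} have a specific shape, and this shape is the only constraint on them.

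\begin{definition}\label{D:nested}
Consider partitions $\PP_1,\PP_2,\dots$ of $\{1,\dots,n\}$, with $\PP_1$ discrete and each refining the next, together with homogeneous Lie polynomials $\lambda_{w,i}$ of weight $w-1$ for $w\geq2$ and $1\leq i\leq n$. For $C\in\PP_{w-1}$ put
\[
\rho_{w,C}=\sum_{i\in C}[X_i,\lambda_{w,i}].
\]
These data form a {\bf nested system} if the following hold for all $w\geq2$ and $D\in\PP_w$.
\begin{enumerate}[label=(N\arabic*)]
\item For $i\in D$ the polynomial $\lambda_{w,i}$ involves only letters of $D$, and $\sum_{C\subseteq D}\rho_{w,C}=0$.
\item No sum of the $\rho_{w,C}$ over a nonempty proper subfamily of the blocks $C\subseteq D$ lies in the ideal generated by the $\rho_{j,C'}$ with $j<w$.
\end{enumerate}
The {\bf ideal of the system} is the ideal of $T$ generated by all the $\rho_{w,C}$.
\end{definition}

When $\PP_w=\PP_{w-1}$, every $\rho_{w,C}$ vanishes by (N1). So only finitely many weights contribute to the ideal.

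\begin{theorem}[Classification]\label{T:classification}
Take $k=\Q$. The following are equivalent for a graded subspace $V\subseteq\Q\langle S_1,\dots,S_n\rangle$.
\begin{enumerate}
\item $V=\MM(L)$ for a link $L$ in $S^3$.
\item $V=\MM(L)$ for a link $L$ in a rational homology $3$-sphere.
\item $V$ is the annihilator of the ideal of a nested system.
\end{enumerate}
\end{theorem}

Both theorems are proved in \cref{S:calculation}.

\subsection{Relationship with the fundamental group}

By Quillen \cite{Qu68}, $\gr\Q[\pi]$ is the enveloping algebra of $\gr\pi\otimes\Q$, the Lie algebra of the lower central series $\gamma_j\pi$. With \eqref{eq:dual} and the Poincar\'e--Birkhoff--Witt (PBW) theorem, \cref{T:main} therefore computes the ranks of all lower central series quotients.

\begin{corollary}[Lower central series ranks]\label{C:lcs}
For every link in a rational homology $3$-sphere, the ranks $\varphi_j$ of the groups $\gamma_j\pi/\gamma_{j+1}\pi$ satisfy
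\[
\prod_{j\geq1}(1-t^j)^{\varphi_j}=1-nt+\sum_{w\geq2}e_wt^w.
\]
\end{corollary}

We also obtain information about the bar construction outside degree zero.

\begin{corollary}[Higher bar cohomology]\label{C:higher}
The Malcev Lie algebra $\widehat\fg$ of $\pi$ has continuous cohomology $H^j(\widehat\fg)=0$ for $j\geq3$, and $\dim H^2(\widehat\fg)=n-|\PP_\infty(L)|$. The map $H^*(\widehat\fg)\to H^*(M\setminus L;\Q)$ is an isomorphism if and only if $\PP_\infty(L)$ has a single block. In that case $H^q_{\BBar}(M\setminus L;\Q)=0$ for all $q\neq0$.
\end{corollary}

\subsubsection{Relation to earlier work}
When the linking graph is connected, the right side in \cref{C:lcs} is $(1-t)(1-(n-1)t)$. This case is the rational form of Murasugi's conjecture. It is known, with integral refinements, from the work of Hain, Massey--Traldi, Anick and Labute cited above; see also \cite{BP94,PS04} and the account in \cite{SW19}. Two-component links fall under Labute's theory of a single relator \cite{La70}.

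In general, Labute \cite{La85} and Anick \cite{An87} compute $\gr\pi$ from a presentation whose leading forms are {\bf inert}, meaning that the quotient algebra has the Hilbert series displayed in \cref{T:main}. There, and in \cite{BP94}, inertness is a condition to be checked. Our result is that the condition can always be arranged for a link, including when the linking numbers vanish and when the relations have different weights. A pro-$p$ counterpart of the isomorphism in \cref{C:higher} was proved under a connectivity hypothesis on linking numbers by Blomer, Linnell and Schick \cite{BLS08}. Examples of Bridson and Reid \cite{BR15} show that it is not enough for the link to be non-split.

\subsection{Method and limitations}

Our model is Stallings' derivation of the sphere theorem from his theorem on ends \cite{St71}. Duality turns a dependence among the relations into a cocycle with values in the group ring, and such a cocycle splits the group. Wingberg \cite{Wi13} develops the theory of ends for pro-$p$ groups. For graded Lie algebras, however, both the theorem on ends and Kurosh's subgroup theorem are false \cite{KM21}. We replace them in \cref{S:sphere} by a deformation argument, which produces a quotient with finite-dimensional homology, followed by an argument with invariant polynomials.

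The results of \cite{FGKSW} allow any dimension and any Noetherian coefficient ring, whereas ours concern dimension three and characteristic zero. The first restriction is necessary. There are surface links in $S^4$ with group $\Z^n$ \cite{IN14}, and their ideals need $\binom n2$ generators. We do not know whether the second is necessary, since our proof uses exponentials and symmetrization. In particular we say nothing about torsion in $\gamma_j\pi/\gamma_{j+1}\pi$.

\subsection{Conventions}

Gradings are by weight. Graded Lie algebras are concentrated in positive weights and are finite-dimensional in each weight, and there are no Koszul signs. We write $U(\fg)$ for an enveloping algebra, $A(t)$ for a Hilbert series, and $V^\vee$ for a graded dual. The free Lie algebra on the $X_i$ is $\LL\subseteq T$, and $\widehat\LL\subseteq\hT$ are the completions.

We use two standard facts about enveloping algebras. First, $U(\fg)$ is free as a module over the enveloping algebra of any subalgebra. Second, the tensor product of a free $U(\fg)$-module with any module is free. In characteristic zero it follows that the positive symmetric and Lie powers of a free module are projective, being summands of tensor powers.

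\section{Potentials and their normal forms}

In this section we encode the relations of a link group in a series of cyclic words. We then change generators until that series defines a nested system.

\subsection{Balanced families}

Let $\fb=\fb_1*\dots*\fb_r$ be a free product of finitely generated graded Lie algebras. Put $B=U(\fb)$ and $B_j=U(\fb_j)$, and let $I_j$ be the augmentation ideal of $B_j$. Then $B=k\oplus\bigoplus_{i,j}B^{ij}$, where $B^{ij}$ is spanned by the alternating products that begin in $I_i$ and end in $I_j$. We have $I_iB=\bigoplus_jB^{ij}$ and $BI_j=\bigoplus_iB^{ij}$.

\begin{definition}
A {\bf balanced family} of weight $w$ consists of elements $\rho_j\in[\fb_j,\fb]$ of weight $w$, for $1\leq j\leq r$, with $\sum_j\rho_j=0$. It is {\bf connected} if no nonempty proper subfamily has sum zero.
\end{definition}

\begin{lemma}\label{L:graph}
Given a balanced family, there are elements $W_{ij}\in B^{ij}$ for $i\neq j$ such that
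\begin{equation}\label{eq:W}
\sum_l\gamma_l\rho_l=\sum_{i\neq j}(\gamma_i-\gamma_j)W_{ij}\qquad\text{for all }\gamma\in k^r,
\end{equation}
and $W_{ij}=0$ if and only if $W_{ji}=0$. Hence $\sum\gamma_l\rho_l=0$ exactly when $\gamma$ is constant on each component of the graph whose edges are the pairs with $W_{ij}\neq0$. The family is connected if and only if this graph is.
\end{lemma}

\begin{proof}
Since $\rho_l\in I_lB+BI_l$, its component $\rho_l^{ij}$ vanishes unless $l\in\{i,j\}$. The relation $\sum\rho_l=0$ then gives $\rho_i^{ii}=0$, and $\rho_i^{ij}=-\rho_j^{ij}$ for $i\neq j$. Setting $W_{ij}=\rho_i^{ij}$ proves \eqref{eq:W}. The antipode interchanges $B^{ij}$ and $B^{ji}$ and negates $\rho_i$, so it sends $W_{ij}$ to $W_{ji}$.
\end{proof}

\subsection{The potential of a link}

For an algebra $A$ write $|A|=A/[A,A]$, and write $|a|$ for the class of $a$. Thus $|T|$ has a basis of cyclic words. The calculus of cyclic words that we need is standard \cite{Ko93,AT12}, and we recall it briefly. The cyclic derivative is
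\[
\partial_i|X_{i_1}\cdots X_{i_w}|=\sum_{a:\,i_a=i}X_{i_{a+1}}\cdots X_{i_w}X_{i_1}\cdots X_{i_{a-1}}.
\]
For a series $\Phi$ of cyclic words and a set $C$ of indices, put
\[
R_i(\Phi)=[X_i,\partial_i\Phi],\qquad R_C(\Phi)=\sum_{i\in C}R_i(\Phi).
\]
Both $\sum X_i\,\partial_i\Phi$ and $\sum\partial_i\Phi\,X_i$ are obtained by summing all rotations of each word, so $\sum_iR_i(\Phi)=0$. Let $y$ be a new letter, and let $\delta_C$ be the derivation with $X_i\mapsto[y,X_i]$ for $i\in C$ and $X_i\mapsto0$ otherwise. Then
\begin{equation}\label{eq:variation}
\delta_C\Phi=|y\,R_C(\Phi)|.
\end{equation}

\begin{definition}
A {\bf potential} is a series $\Phi=\sum_{w\geq2}\Phi_w$, where $\Phi_w$ has weight $w$ and is a linear combination of elements $|ab|$ with $a,b\in\LL$. Let $\RR(\Phi)\subseteq\hT$ be the closed ideal generated by the $R_i(\Phi)$, and let $J(\Phi)\subseteq T$ be the ideal spanned by the lowest-weight terms of its elements.
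\end{definition}

Note that $J(\Phi)$ in weights $\leq w$ depends only on the $R_i(\Phi)$ in weights $\leq w$.

\begin{lemma}\label{L:potential}
\leavevmode
\begin{enumerate}
\item The tuples $(\partial_1\Phi,\dots,\partial_n\Phi)$ of potentials are exactly the tuples $\lambda\in\widehat\LL^n$ with $\sum[X_i,\lambda_i]=0$.
\item Let $\theta$ be a continuous automorphism with $\theta(X_i)=g_iX_ig_i^{-1}$ and $g_i\in\exp\widehat\LL$. If $\Phi$ is a potential then so is $\theta\Phi$, and $J(\theta\Phi)=J(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the derivation that replaces $X_i$ by $y$ sends $\Phi$ to $|y\,\partial_i\Phi|$. Apply it to $|ab|$, and move all brackets away from $y$ using $|[c,u]b|=-|u[c,b]|$. This shows that $\partial_i|ab|$ is a Lie polynomial. Conversely, suppose that the $\lambda_i$ have weight $w-1$ and $\sum[X_i,\lambda_i]=0$. Then $\sum X_i\lambda_i$ is invariant under rotation, so $\Phi_w=\frac1w\sum|X_i\lambda_i|$ has $\partial_i\Phi_w=\lambda_i$.

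For (2), $\theta$ preserves $\widehat\LL$ and hence preserves potentials. We have $\delta_{\{j\}}\theta(X_i)=[z_i,\theta(X_i)]$ with $z_i$ linear in $y$. The chain rule and \eqref{eq:variation} give
\[
|y\,R_j(\theta\Phi)|=\sum_i|z_i\,\theta(R_i(\Phi))|.
\]
Rotating $y$ to the front shows that $R_j(\theta\Phi)\in\theta\RR(\Phi)$. The inverse of $\theta$ has the same form as $\theta$, so $\RR(\theta\Phi)=\theta\RR(\Phi)$. Finally, $\theta$ does not change lowest-weight terms.
\end{proof}

The next statement is a version of the Chen--Milnor presentation. It is obtained from the Artin representation and a special expansion, as in \cite{HM00,AT12}. It is the only place where the dimension of $M$ enters the proof of \cref{T:main}.

\begin{proposition}\label{P:link}
For every link $L$ in a rational homology $3$-sphere there is a potential $\Phi$ with $J(\Phi)=J(L)$.
\end{proposition}

\begin{proof}
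Choose a ball $D^2\times[0,1]\subseteq M$ that meets each component in one vertical arc, oriented upward. Let $Z$ be the closure of the complement of the ball, with $L$ removed. Since $Z$ is the complement of $n$ arcs in a rational homology ball, the meridians form a basis of $H_1(Z;\Q)$ and $H_2(Z;\Q)=0$.

Let $F$ be the fundamental group of the punctured disk, free on meridians $x_1,\dots,x_n$ whose product is the boundary. The two ends of the ball give maps $\iota_0,\iota_1:F\to\pi_1Z$, whose basepoints we join by a vertical arc in $\partial D^2\times[0,1]$. Stallings' theorem \cite{St65} says that a homomorphism which is bijective on $H_1(-;\Q)$ and surjective on $H_2(-;\Q)$ induces an isomorphism of Malcev completions. So $\sigma=\iota_0^{-1}\iota_1$ is an automorphism of the complete Hopf algebra $\widehat{k[F]}$. It conjugates each $x_i$ by a group-like element and fixes $x_1\cdots x_n$. By van Kampen's theorem, $\widehat{k[\pi]}$ is the quotient of $\widehat{k[F]}$ by the closed ideal generated by the image of $\sigma-1$.

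Next we choose conjugates $X_i$ of $\log x_i$, by group-like elements, with $\sum X_i=\log(x_1\cdots x_n)$. This is done one weight at a time. An error of weight $m\geq2$ is a Lie polynomial, so it has the form $\sum[\eta_i,X_i]$, and conjugating $X_i$ by $e^{\eta_i}$ removes it. The $X_i$ identify $\widehat{k[F]}$ with $\hT$. Now $\sigma$ conjugates each $X_i$ and fixes $\sum X_i$.

The derivation $\nu=\log\sigma$ of $\widehat\LL$ kills $\sum X_i$. Modulo any fixed weight, the polynomial curve $t\mapsto\sigma^t(X_i)$ lies in the conjugacy class of $X_i$ for integers $t$. That class is an orbit of a unipotent group, hence is closed, so it contains the whole curve. Differentiating at $t=0$ gives $\nu(X_i)=[X_i,\lambda_i]$ with $\lambda_i\in\widehat\LL$. By \cref{L:potential} there is a potential with $R_i(\Phi)=\nu(X_i)$. The operators $\sigma-1$ and $\nu$ differ by the invertible factor $(e^\nu-1)/\nu$, so they have the same image. Therefore $\widehat{k[\pi]}\cong\hT/\RR(\Phi)$, and the claim follows from \eqref{eq:dual}.
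\end{proof}

\subsection{The normal form}

Call a potential {\bf nested} if the polynomials $\lambda_{w,i}=\partial_i\Phi_w$, with suitable partitions, form a nested system. Then $\rho_{w,C}=R_C(\Phi_w)$. Since $w\Phi_w=\sum|X_i\,\partial_i\Phi_w|$, condition (N1) says that every cyclic word in $\Phi_w$ has all its letters in one block of $\PP_w$. By \cref{L:potential}, every nested system comes from a nested potential.

\begin{proposition}[Normal form]\label{P:normal}
For every potential $\Phi$ there is a nested potential $\Phi^{\mathrm{n}}$ with $J(\Phi^{\mathrm{n}})=J(\Phi)$.
\end{proposition}

\begin{proof}
Suppose that (N1) and (N2) hold in weights less than $w$. We arrange them in weight $w$ by automorphisms as in \cref{L:potential}(2) that leave the lower weights of $\Phi$ unchanged. The resulting sequence of potentials converges, and its limit has the same ideal $J$.

Let $\fb$ be the quotient of $\LL$ by the $\rho_{j,C}$ with $j<w$, and let $B=U(\fb)$. By (N1), $\fb$ is a free product of Lie algebras $\fb_C$ indexed by $C\in\PP_{w-1}$. The images of the $R_C(\Phi_w)$ form a balanced family. Let $\PP_w$ be the partition obtained by merging blocks along the components of its graph. Write $\Phi_w=\Phi'+\Phi''$, where $\Phi'$ consists of the cyclic words whose letters lie in a single block of $\PP_w$. Both summands are potentials, since they are sums of multihomogeneous components of $\Phi_w$.

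We first show that $\Phi''$ vanishes in $|B|$. For $C\in\PP_{w-1}$, the derivation $\delta_C$ descends to a derivation $B\to B*k[y]$, inner on $U(\fb_C)$ and zero on the other factors. The map $a\mapsto|ya|$ is injective on $B$. So by \eqref{eq:variation}, each $R_C$ descends to a map $|B|\to B$.

Fix $D\in\PP_w$ and write $B=B'*B''$, where $B'$ is generated by the letters of $D$ and $B''$ by the others. Let $\Psi$ be the part of $\Phi_w$ involving letters from both sets. By \cref{L:graph}, $R_D(\Psi)=R_D(\Phi_w)=0$ in $B$. Write $\Psi=\sum_m\Psi_m$, where $\Psi_m$ is a sum of alternating products $|b_1'b_1''\cdots b_m'b_m''|$ of elements of the two augmentation ideals. With indices modulo $m$,
\[
R_D|b_1'b_1''\cdots b_m'b_m''|=\sum_{i=1}^m\bigl(b_i'b_i''\cdots b_{i-1}'b_{i-1}''-b_i''\cdots b_{i-1}'b_{i-1}''b_i'\bigr).
\]
Thus the component of $R_D(\Psi)$ that has $2m$ syllables and begins in $B'$ has class $m\Psi_m$ in $|B|$. It follows that $\Psi=0$ in $|B|$. Now $|B|$ is multigraded by the number of letters in each block of $\PP_w$, and every multihomogeneous component of $\Phi''$ is a component of $\Psi$ for some $D$. So $\Phi''=0$ in $|B|$.

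This means that
\begin{equation}\label{eq:remove}
\Phi''=\sum_{j<w}\ \sum_{C\in\PP_{j-1}}|\xi_{j,C}\,\rho_{j,C}|
\end{equation}
with $\xi_{j,C}\in T$ of weight $w-j$. We may take the $\xi_{j,C}$ to be Lie polynomials. Indeed, PBW gives $T=\bigoplus T^{(m)}$, where $T^{(m)}$ is spanned by $m$-th powers of Lie polynomials. Each summand is stable under $\ad\LL$ and $[T,T]=[\LL,T]$, so $|T|=\bigoplus|T^{(m)}|$. For $x,\rho\in\LL$, the coefficient of $s$ in $|(x+s\rho)^{m+1}|$ is $(m+1)|x^m\rho|$, so $|T^{(m)}\rho|\subseteq|T^{(m+1)}|$. Since $\Phi''\in|T^{(2)}|$, we may replace each $\xi_{j,C}$ by its component in $T^{(1)}=\LL$.

For one term of \eqref{eq:remove}, let $\theta$ conjugate the letters of $C$ by $e^{-\xi_{j,C}}$ and fix the others. If $i<j$, each cyclic word of $\Phi_i$ has all or none of its letters in $C$, so $\theta\Phi_i=\Phi_i$. The remaining terms and \eqref{eq:variation} give
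\[
\theta\Phi=\Phi-|\xi_{j,C}\,\rho_{j,C}|+(\text{terms of weight}>w).
\]
Doing this for each term replaces $\Phi_w$ by $\Phi'$, which satisfies (N1). The images of the $R_C(\Phi_w)$ in $B$ have not changed, because $\Phi''=0$ in $|B|$. So (N2) holds by \cref{L:graph} and the choice of $\PP_w$.
\end{proof}

\section{A sphere theorem for graded Lie algebras}\label{S:sphere}

In this section we show that the relations introduced by one merger are independent. Throughout, $\rho_1,\dots,\rho_r$ is a connected balanced family of weight $w$ in $\fb=\fb_1*\dots*\fb_r$. We put $\fg=\fb/(\rho_1,\dots,\rho_r)$ and $A=U(\fg)$.

\begin{theorem}\label{T:sphere}
The Hilbert series of $A$ is given by
\[
1-\frac1{A(t)}=\sum_{j=1}^r\Bigl(1-\frac1{B_j(t)}\Bigr)-(r-1)t^w.
\]
\end{theorem}

The proof is at the end of the section. It amounts to showing that a noncommutative graph Laplacian has only constant vectors in its kernel.

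\subsection{The Laplacian}

The {\bf Laplacian} is the $r\times r$ matrix $\Delta$ over $A$ in which $\Delta_{ij}$ is the image of the component of $\rho_i$ in $BI_j$. By \eqref{eq:W}, $\rho_i=\sum_{j\neq i}(W_{ij}-W_{ji})$. Therefore, in $A$,
\[
\Delta_{ij}=W_{ij}\quad(i\neq j),\qquad\Delta_{ii}=-\sum_{j\neq i}W_{ji}=-\sum_{j\neq i}W_{ij}.
\]
So the rows and columns of $\Delta$ sum to zero, and $\Delta_{ij}\in I_iA\cap AI_j$. These formulas also show that the component of $\rho_j$ in $I_iB$ has image $-\Delta_{ij}$. The same matrix thus records both the left and the right Fox derivatives of the relations. This is the form that Poincar\'e duality takes here.

\begin{lemma}\label{L:laplacian}
\leavevmode
\begin{enumerate}
\item Each map $B_j\to A$ is injective.
\item For a projective left $A$-module $P$, the sequence $P^r\xrightarrow{\Delta}\bigoplus_iI_iP\xrightarrow{\text{sum}}P$ is exact.
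\item Let $P$ be a left $A$-module and $\eta\in P^r$. If $\delta:\fb\to P$ is a $1$-cocycle with $\delta(b)=b\eta_j$ for $b\in\fb_j$, then $\delta(\rho_i)=(\Delta\eta)_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The retraction $\fb\to\fb_j$ kills $\rho_i$ for $i\neq j$, hence also kills $\rho_j$. This proves (1).

For (2) it suffices to take $P=A$. The composite is zero since the columns sum to zero. Let $K=\ker(B\to A)$, so that $K=\sum_j\rho_jB+\sum_iI_iK$. Suppose that elements $a_i\in I_iA$ have sum zero, and lift them to $\tilde a_i\in I_iB$. Then $\sum\tilde a_i=\sum\rho_j\tilde v_j+\sum\kappa_i$ with $\kappa_i\in I_iK$. Comparing components in $I_iB$ and passing to $A$ gives $a_i=-\sum_j\Delta_{ij}v_j$.

For (3), the cocycle extends to a left $B$-linear map on the augmentation ideal $\bigoplus_jBI_j$, and this map is $u\mapsto u\eta_j$ on $BI_j$.
\end{proof}

\begin{lemma}\label{L:scalar}
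If $f\in k^r$ and $\Delta f=0$ in $A^r$, then $f$ is constant.
\end{lemma}

\begin{proof}
Fix $l$. The $l$-th equation says that $\sum_j(f_j-f_l)W_{lj}$ vanishes in $A_w$, which is the quotient of the weight-$w$ part of $B$ by the span of the $\rho_i$. By \eqref{eq:W}, there is $\gamma\in k^r$ such that, in $B$,
\[
\sum_{j\neq l}(f_j-f_l)W_{lj}=\sum_{i\neq j}(\gamma_i-\gamma_j)W_{ij}.
\]
Suppose $W_{lj}\neq0$, so that $W_{jl}\neq0$ as well. The component in $B^{jl}$ gives $\gamma_j=\gamma_l$, and then the component in $B^{lj}$ gives $f_j=f_l$. The graph is connected, so $f$ is constant.
\end{proof}

\subsection{From a syzygy to an affine action}

Our goal is to reduce an arbitrary solution of $\Delta v=0$ to a scalar one. We first interpret it as a collection of fixed points.

\begin{definition}
An {\bf affine module} over a graded Lie algebra $\fh$ is a graded module $E$ with a weight-preserving surjection $\varepsilon:E\to k$ onto the trivial module, whose kernel is free on one homogeneous generator. A {\bf point} of $E$ is an element $p$ of weight zero with $\varepsilon(p)=1$.
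\end{definition}

\begin{proposition}\label{P:affine}
Suppose $v\in(A_d)^r$ is a nonconstant solution of $\Delta v=0$. Then there is a graded quotient $\fh$ of $\fg$ such that:
\begin{enumerate}
\item the map $\fg\to\fh$ is an isomorphism in weights $\leq w$;
\item the total homology $H_*(\fh;k)$ is finite-dimensional;
\item some affine module over $\fh$ has points $p_1,\dots,p_r$, not all equal, with $\fb_jp_j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In outline, we deform $\fg$ inside a free product, conjugating each $\fb_j$ separately. We then truncate $\fg$ inside that free product and take $\fh$ to be the image.

\smallskip\noindent{\bf Step 1: the deformation.}
Let $\tau$ be a symbol of weight $-d$, and let $A\cdot\tau$ be the free left module on it. Form the semidirect product $\fg\ltimes\Lie(A\cdot\tau)$. Call the degree in $\tau$ the {\bf order}, and let $\Lie_m$ be the part of order $m\geq1$. It is a projective $A$-module. We complete each weight space with respect to order.

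Given elements $\xi_1,\dots,\xi_r$ of weight zero and positive order, define a homomorphism $\phi$ on $\fb$ by
\[
\phi(b)=e^{-\ad\xi_j}(b)\qquad(b\in\fb_j).
\]
Adding $\eta_j\in\Lie_m$ to $\xi_j$ changes $\phi$, modulo order greater than $m$, by a $1$-cocycle $\fb\to\Lie_m$ that sends $b\in\fb_j$ to $b\cdot\eta_j$. By \cref{L:laplacian}(3), it changes $\phi(\rho_i)$ by $(\Delta\eta)_i$.

Begin with $\xi_j=v_j\cdot\tau$. Since $\Delta v=0$, each $\phi(\rho_i)$ has order at least two. Suppose inductively that each $\phi(\rho_i)$ has order at least $m\geq2$, and let $o_i\in\Lie_m$ be its component of order $m$. Then $\sum o_i=0$. Write $\rho_i=\sum_\alpha[b_\alpha,c_\alpha]$ with $b_\alpha\in\fb_i$. We have
\[
e^{\ad\xi_i}\phi(\rho_i)=\sum_\alpha\bigl[b_\alpha,\,e^{\ad\xi_i}\phi(c_\alpha)\bigr].
\]
The component of order $m$ on the left is $o_i$, and on the right it lies in $I_i\cdot\Lie_m$. By \cref{L:laplacian}(2) we can solve $\Delta\eta=-o$ with $\eta\in(\Lie_m)^r$ of weight zero. Adding $\eta$ to $\xi$ raises the order of every $\phi(\rho_i)$. In the limit $\phi$ kills the $\rho_i$, so it is a weight-preserving homomorphism on $\fg$. Its part of order zero is the identity, and $\xi_j$ has lowest-order term $v_j\cdot\tau$.

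\smallskip\noindent{\bf Step 2: the quotient.}
Choose $N\geq\max(w,d)$. Let $\fq=\fg/\fg_{>N}$, which is finite-dimensional, and let $Q=U(\fq)$. Put
\[
\fq^+=\fq\ltimes\Lie(Q\cdot\tau)=\fq*k\tau,
\]
where the two descriptions agree because they have the same universal property. This Lie algebra is bigraded by weight and order, and is finite-dimensional in each bidegree. Composing $\phi$ with the projection gives a homomorphism $\psi$ from $\fg$ to the completion of $\fq^+$. Let $\fh$ be its image. The part of $\psi$ of order zero is the projection $\fg\to\fq$. This proves (1), and shows that $\fn=\fh_{>N}$ consists of the elements of $\fh$ of positive order and that $\fh/\fn=\fq$.

Filtering by order gives bigraded subalgebras $\gr\fn\subseteq\gr\fh\subseteq\fq^+$. The first lies in the free Lie algebra $\Lie(Q\cdot\tau)$, so it is free by the Shirshov--Witt theorem \cite[Chapter 2]{Re93}. In each weight, the Chevalley--Eilenberg complex of $\fn$ is finite-dimensional, and its associated graded for the order filtration is the complex of $\gr\fn$. Hence $H_j(\fn)=0$ for $j\geq2$.

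If $\fh$ is generated in weights $\leq e$, then $\fn$ is generated as an ideal in weights $\leq N+e$. So $H_1(\fn)$ is a finitely generated module over the Noetherian ring $Q$, and $H_*(\fq;H_1(\fn))$ is finite-dimensional. The Hochschild--Serre spectral sequence now proves (2).

\smallskip\noindent{\bf Step 3: the affine module.}
Let $A'=U(\fh)$, and let $\UU$ be obtained from $U(\fq^+)=Q*k[\tau]$ by completing each weight space with respect to order. Choose a weight-homogeneous basis of $\fh$ whose lowest-order terms form a basis of $\gr\fh$. Choose also a bihomogeneous basis of a complement to $\gr\fh$ in $\fq^+$. The elements of the second basis have positive order, since $\gr\fh\supseteq\fq$. Let $z_0=1,z_1,z_2,\dots$ be the ordered monomials in the second basis.

Consider the products of an ordered monomial in the first basis with some $z_\alpha$. By PBW, their lowest-order terms form a basis of $U(\fq^+)$. So each weight-homogeneous $u\in\UU$ is uniquely a convergent sum $\sum a_\alpha z_\alpha$, with homogeneous $a_\alpha\in A'$ of the appropriate weights. The rule $\pr(u)=a_0$ defines a weight-preserving surjection of left $A'$-modules $\pr:\UU\to A'$. Moreover, $u$ and $\pr(u)$ have the same part of order zero in $Q$.

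We have $\UU=k\oplus\mathcal K\oplus\UU\tau$, where $\mathcal K$ is the closed left ideal generated by $\fq$. Define
\[
E=\UU\big/\bigl(\mathcal K\oplus(\ker\pr)\tau\bigr).
\]
The augmentation makes $E$ an affine module over $\fh$, with kernel $A'\tau$. Let $p_j$ be the class of $e^{-\xi_j}$. For $b\in\fb_j$ we have $\psi(b)e^{-\xi_j}=e^{-\xi_j}b\in\mathcal K$, so $\fb_jp_j=0$. Finally, $v_j\cdot\tau\equiv v_j\tau$ modulo $\mathcal K$. Hence $p_j=1-u_j\tau$, where $u_j\in A'$ has the same image in $Q$ as $v_j$. Since $Q_d=A_d$ and $v$ is nonconstant, the $p_j$ are not all equal.
\end{proof}

\subsection{Separating points by invariants}

Let $E$ be an affine module over $\fh$. The surjection $\varepsilon$ induces $\Sym^mE\to k$, whose kernel we call $F_m$. This kernel has a finite filtration with quotients $\Sym^i(\ker\varepsilon)$ for $1\leq i\leq m$. Therefore $F_m$ is projective over $U(\fh)$.

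\begin{proposition}\label{P:separate}
Suppose that $H_*(\fh;k)$ is finite-dimensional, and let $p\neq p'$ be points of $E$. Then for some $m$ there is a weight-preserving map of $\fh$-modules $f:\Sym^mE\to k$ with $f(p^m)\neq f(p'^m)$.
\end{proposition}

\begin{proof}
Let $\OO=\Sym(E^\vee)/(\varepsilon-1)$ be the ring of polynomial functions on the hyperplane $\varepsilon=1$. It is a graded polynomial ring on which $\fh$ acts by derivations. It is the union of the submodules $\Sym^m(E^\vee)=(\Sym^mE)^\vee$. So it suffices to find an invariant element of $\OO$ with different values at $p$ and $p'$. Its component of weight zero is then the required map.

For the modules $V$ below, each element is killed by $\fh$ in all large weights. We write $H^j(V)$ for the cohomology of the Chevalley--Eilenberg complex $(\Lambda^*\fh^\vee\otimes V,\dd)$. This functor has long exact sequences and commutes with increasing unions. For $j\geq1$ we have $H^j(F_m^\vee)=H_j(\fh;F_m)^\vee=0$, and $\OO/k$ is the union of the $F_m^\vee$. Hence $H^j(k)\to H^j(\OO)$ is onto, so $H^j(\OO)$ is finite-dimensional for every $j\geq1$.

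The part of $E$ of negative weight is finite-dimensional. Let $b_1,\dots,b_\ell$ be the coordinates dual to a homogeneous basis of it, listed by increasing weight of the basis vectors. Put $\OO_s=\OO/(b_1,\dots,b_s)$. Since $\fh$ raises weight in $E$, the element $b_s$ is an invariant of $\OO_{s-1}$, and it is not a zero divisor there. The exact sequences
\[
0\to\OO_{s-1}\xrightarrow{\ b_s\ }\OO_{s-1}\to\OO_s\to0
\]
show by induction that $H^j(\OO_s)$ is finite-dimensional for all $s$ and all $j\geq1$. All the $b_s$ vanish at $p$ and $p'$. Every linear coordinate on $E_0$ is invariant in $\OO_\ell$, so an invariant of $\OO_\ell$ separates the two points. It remains to pass from $\OO_s$ to $\OO_{s-1}$.

Write $b=b_s$. Suppose that $f\in\OO_{s-1}$ separates $p$ and $p'$, and that $\dd f=b^a\omega$ for some $a\geq1$. For $a=1$, any lift of a separating invariant of $\OO_s$ will do. We show how to increase $a$. The cochain $\omega$ is closed, because $b$ is invariant and not a zero divisor. Multiplication by $f$ acts on the finite-dimensional space $H^1(\OO_s)$, and we let $\mu(x)$ be its minimal polynomial. Put $\alpha=f(p)$ and $\beta=f(p')$, and factor $\mu=(x-\beta)^i\mu_1$ with $\mu_1(\beta)\neq0$. By the Chinese remainder theorem there is a polynomial $G$ with
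\[
G\equiv1\bmod(x-\beta)^{i+1},\qquad G\equiv0\bmod\bigl((x-\alpha)\mu_1\bigr)^2.
\]
Then $G(\alpha)=0$, $G(\beta)=1$, and $\mu$ divides the derivative $G'$. So $G'(f)\omega\equiv\dd\eta$ modulo $b$, for some $\eta\in\OO_{s-1}$. The function $f_1=G(f)-b^a\eta$ still separates $p$ and $p'$, and
\[
\dd f_1=b^a\bigl(G'(f)\omega-\dd\eta\bigr)
\]
is divisible by $b^{a+1}$.

Since $b$ has nonzero weight and $H^1(\OO_{s-1})$ is graded and finite-dimensional, some power $b^e$ annihilates it. Repeat the last step until $a>e$. Then $b^e\omega=\dd\eta$ for some $\eta$, and $f-b^{a-e}\eta$ is an invariant of $\OO_{s-1}$ that separates $p$ and $p'$.
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of \cref{T:sphere}]
We claim that the kernel of $\Delta:A^r\to A^r$ consists of the constant vectors. These lie in the kernel because the rows sum to zero. If the kernel is larger, it contains a homogeneous nonconstant vector. \Cref{P:affine} then provides $\fh$, $E$ and $p_1,\dots,p_r$. By \cref{P:separate}, there is a map $f:\Sym^mE\to k$ for which the scalars $f_j=f(p_j^m-p_1^m)$ are not all equal.

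Let $A'=U(\fh)$. Since $F_m$ is projective, the restriction of $f$ lifts to a weight-preserving module map $\tilde f:F_m\to A'$. As $A'_0=k$, we have $\tilde f(p_j^m-p_1^m)=f_j$. The entry $\Delta_{ij}$ lies in $AI_j$ and therefore kills $p_j^m$. The rows of $\Delta$ sum to zero, so
\[
\sum_j\Delta_{ij}\,(p_j^m-p_1^m)=0\qquad\text{in }F_m.
\]
Applying $\tilde f$ gives $\sum_j\Delta_{ij}f_j=0$ in $A'_w=A_w$. This contradicts \cref{L:scalar}, and the claim follows.

With \cref{L:laplacian}(2), we obtain an exact sequence
\[
0\to A\to A^r\xrightarrow{\Delta}\bigoplus_jI_jA\to A\to k\to0,
\]
in which $\Delta$ raises weight by $w$. By \cref{L:laplacian}(1), $A$ is free over $B_j$, so $I_jA$ has Hilbert series $A(t)(1-1/B_j(t))$. The theorem follows by taking the alternating sum of Hilbert series.
\end{proof}

\section{Calculating the leading-term invariant}\label{S:calculation}

In this section we combine the normal form with \cref{T:sphere}, prove the results stated in the introduction, and give examples.

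\subsection{Nested systems}

The passage from inert leading forms to the full ideal in part (2) below is the principle of Labute and Anick \cite{La85,An87}. We include its short proof, which is a count of Golod--Shafarevich type.

\begin{proposition}\label{P:nested}
Let $\Phi$ be a nested potential with partitions $\PP_w$. Let $J$ be the ideal of its nested system, and put $A=T/J$ and $e_w=|\PP_{w-1}|-|\PP_w|$.
\begin{enumerate}
\item We have $A(t)^{-1}=1-nt+\sum e_wt^w$, and $A$ has global dimension at most two. A minimal generating set of $J$ is obtained from the $\rho_{w,C}$ by discarding one block $C\subseteq D$ for each $w$ and each $D\in\PP_w$.
\item We have $J(\Phi)=J$.
\item The partition $\PP_w$ is the finest one for which $J$ is generated in weights $\leq w$ by homogeneous polynomials each involving only one block.
\end{enumerate}
\end{proposition}

\begin{proof}
For $D\in\PP_w$, let $\fg_{w,D}$ be generated by the letters of $D$, subject to the relations $\rho_{j,C}$ with $j\leq w$ and $C\subseteq D$. By (N1) and (N2), it is the quotient of the free product of the $\fg_{w-1,C}$, for $C\subseteq D$, by a connected balanced family of weight $w$. The quantity $1-1/A(t)$ is additive over free products of connected graded algebras, and it equals $t$ for a single letter. So \cref{T:sphere} and induction on $w$ give the formula for $A(t)$.

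Let $\rho_1,\dots,\rho_s$ be the retained relations, of weights $w_1,\dots,w_s$. They generate $J$ by (N1), and $e_w$ of them have weight $w$. They give the usual exact sequence
\[
\bigoplus_{a=1}^sA(-w_a)\to A(-1)^n\to A\to k\to0.
\]
The formula for $A(t)$ forces the first map to be injective. The result is a minimal free resolution of $k$, which proves (1).

For (2), consider the indicator vectors of the retained blocks $C$ and of the blocks $D$ of the limiting partition $\PP_\infty$. By downward induction on $w$, their span contains the indicator of every block of every $\PP_w$, so they span $k^n$. By (N1), $R_D(\Phi)=0$ for $D\in\PP_\infty$. Likewise, for $C\in\PP_{w-1}$ the series $R_C(\Phi)$ is $\rho_{w,C}$ plus terms of higher weight. Thus $\RR=\RR(\Phi)$ is generated by series $R_1',\dots,R_s'$ with lowest terms $\rho_1,\dots,\rho_s$. In particular $J\subseteq J(\Phi)$.

Let $I$ be the augmentation ideal of $\hT$. Put $\Lambda_m=\hT/(\RR+I^m)$ for $m\geq1$, and $\Lambda_m=0$ otherwise. We have $I=\bigoplus X_i\hT$, and $\RR=I\RR+\sum_aR_a'\hT$ modulo $I^{m+1}$. This gives an exact sequence
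\[
\bigoplus_a\Lambda_{m+1-w_a}\to\Lambda_m^n\to\Lambda_{m+1}\to k\to0.
\]
Hence the numbers $c_m=\dim\Lambda_m$ satisfy
\[
c_{m+1}\geq1+nc_m-\sum_ac_{m+1-w_a}.
\]
By (1), the numbers $\dim A_{<m}$ satisfy the same relation with equality. They also bound the $c_m$ from above, since $J\subseteq J(\Phi)$. By induction $c_m=\dim A_{<m}$ for all $m$, so $J=J(\Phi)$.

For (3), the partition $\PP_w$ has the stated property by (N1). Let $\mathcal Q$ be another partition with this property. By induction, $\PP_{w-1}$ refines $\mathcal Q$. Let $B$ be the quotient of $T$ by the relations of weight less than $w$, a free product indexed by $\PP_{w-1}$. The images of the $\rho_{w,C}$ in $B$ form a balanced family. By (N1), (N2) and \cref{L:graph}, the components of its graph are the blocks of $\PP_w$. By the assumption on $\mathcal Q$, each of these images is a sum of elements involving only one block of $\mathcal Q$. So its component in $B^{CC'}$ vanishes whenever $C$ and $C'$ lie in different blocks of $\mathcal Q$. No edge of the graph joins such a pair, and therefore $\PP_w$ refines $\mathcal Q$.
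\end{proof}

\begin{proof}[Proof of \cref{T:main}]
By \cref{P:link,P:normal}, $J(L)=J(\Phi)$ for a nested potential $\Phi$. Now apply \cref{P:nested}, recalling that $\MM(L)$ is the graded dual of $T/J(L)$.
\end{proof}

\begin{proof}[Proof of \cref{C:higher}]
The Chevalley--Eilenberg complex $\mathcal M$ of continuous cochains on $\widehat\fg$ has an exhaustive increasing filtration by weight. Its associated graded is the complex of $\fg=\gr\pi\otimes\Q$. By \cref{T:main}, the cohomology of $\fg$ has dimensions $1$, $n$ and $n-|\PP_\infty(L)|$ in degrees $0$, $1$ and $2$, and vanishes above. Since $H^1(\widehat\fg)$ also has dimension $n$, the spectral sequence has no nonzero differentials. This gives the first assertion.

The algebra $\mathcal M$ is Sullivan's $1$-minimal model of $M\setminus L$ \cite{Su77}. So the comparison map is bijective on $H^1$ and injective on $H^2$. The complement has $\dim H^2=n-1$ and no higher cohomology, which gives the second assertion. When the map is an isomorphism, $\mathcal M$ is connected to the singular cochain algebra by quasi-isomorphisms, and the two have the same bar cohomology. Finally, the weight filtration reduces the bar construction of $\mathcal M$ to that of the Chevalley--Eilenberg complex of $\fg$. By Koszul duality, the cohomology of the latter is $U(\fg)^\vee$, concentrated in degree zero.
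\end{proof}

\subsection{Realization}

We use the following theorem of Habegger and Lin \cite[Theorem 1.1]{HL98}. Every automorphism of $F/\gamma_{N+1}F$ that conjugates each $x_i$ and fixes $x_1\cdots x_n$ is induced by a string link in $D^2\times[0,1]$, through the map $\sigma$ in the proof of \cref{P:link}.

\begin{proof}[Proof of \cref{T:classification}]
Clearly (1) implies (2), and (2) implies (3) by \cref{P:link,P:normal,P:nested}. Suppose given a nested system over $\Q$, with potential $\Phi$ and ideal $J$. A split union of links has the free product of their groups as its group, and $\gr\Q[-]$ preserves free products. We may therefore treat the blocks of $\PP_\infty$ separately, and assume that $\PP_N$ has a single block for some $N$.

Identify $\widehat{\Q[F]}$ with $\hT$ as in \cref{P:link}. Let $\nu$ be the derivation $X_i\mapsto R_i(\Phi)$, and let $\sigma_t=\exp(t\nu)$. This automorphism fixes $\sum X_i$, hence fixes $x_1\cdots x_n$. We have $\sigma_t(X_i)=g_i(t)X_ig_i(t)^{-1}$, where $g_i$ is the group-like solution of $g_i'=-\sigma_t(\partial_i\Phi)\,g_i$ with $g_i(0)=1$. Consequently, modulo weights greater than $N$, $\sigma_t$ conjugates $x_i$ by a polynomial curve in the Malcev completion of $F/\gamma_{N+1}F$ that starts at the identity.

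The Malcev coordinates of these curves are rational polynomials without constant term. So for a sufficiently divisible positive integer $t$, all the conjugating elements lie in $F/\gamma_{N+1}F$. Then $\sigma_t$ restricts to an endomorphism of that nilpotent group. It is the identity on the abelianization, hence an automorphism.

Realize it by a string link, and let $L\subseteq S^3$ be the closure. The relations of $L$ in \cref{P:link} agree with $tR_i(\Phi)$ in weights $\leq N$. So $J(L)$ agrees with $J(\Phi)=J$ in those weights. By \cref{P:nested}(3), $\PP_N(L)=\PP_N$ has a single block. Both ideals are therefore generated in weights $\leq N$, and $J(L)=J$.
\end{proof}

\subsection{Examples}

\begin{example}[First nonvanishing Milnor invariants]
Let $L\subseteq S^3$ be a link whose Milnor invariants of length less than $w$ all vanish. Its potential can be taken to begin in weight $w$. Up to sign, $\partial_i\Phi_w$ is the leading term of the Magnus expansion of the $i$-th longitude, whose coefficients are the Milnor invariants of length $w$. In \cref{L:graph}, $W_{ij}\neq0$ exactly when $X_i$ and $X_j$ are adjacent in some cyclic word of $\Phi_w$. So the blocks of $\PP_w(L)$ are the components of the hypergraph whose edges are the index sets of the nonzero invariants of length $w$.

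If that hypergraph is connected, then these invariants determine all of $\MM(L)$, and its Hilbert series is
\[
\frac1{1-nt+(n-1)t^w}.
\]
This applies, for instance, to every algebraically split link whose components are connected by nonzero triple linking numbers.
\end{example}

\begin{example}[Linking with a $3$-chain]
Let $\Phi_2=|X_1X_2|+|X_2X_3|+|X_3X_1|$. Its relations make $X_1+X_2+X_3$ central in the algebra on the first three letters. They present $\Lie(X_1,X_2)\times k$, in which $[X_1,X_2]\neq0$. Add a fourth letter and the term $\Phi_3=|X_4[X_1,X_2]|$. Then $\rho_{3,\{4\}}=[X_4,[X_1,X_2]]$ is nonzero in the free product, so the potential is nested, with $e_2=2$ and $e_3=1$. A link realizing it has Hilbert series $1/(1-4t+2t^2+t^3)$, and its lower central series ranks begin $4,4,11,27$. This is the algebraic counterpart of \cite[Example 3.13]{FGKSW}.
\end{example}

\begin{example}[Two linked $3$-chains]
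In \cite[Example 3.14]{FGKSW}, a six-component link $L'$ is compared with the split union $L$ of two $3$-chains. The computations there, made with surface systems, find that the two leading-term invariants agree through weight three and differ in weight four. Taking this as given, $\PP_3(L')$ has two blocks and $J(L')$ has a new generator in weight four. By \cref{T:main}, the blocks must merge in weight four and no further generator can occur. Hence the Hilbert series of $\MM(L')$ is
\[
\frac1{1-6t+4t^2+t^4},
\]
and the calculation in weight four determines the invariant in every weight.
\end{example}

\end{document}
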